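\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\opt}{\mathrm{opt}}

\title{The Complexity of MaxMin Length Triangulation\\ for Dense Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2012, Fekete proved that it is NP-hard to find a triangulation of $n$ points
in the plane whose shortest edge is as long as possible. We strengthen this to
an almost maximal gap, on point sets whose spread has the smallest possible
order $\sqrt n$. For every $\gamma\in(0,1/2)$, it is NP-hard to tell whether
every triangulation of such a set uses a closest pair, or some triangulation
has no edge shorter than $n^{-\gamma}$ times the diameter. We also give a
matching algorithm: for any point set, an additive error of $\varepsilon$ times
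the diameter can be achieved in time $n^{O(\varepsilon^{-3/2})}$. Our reduction
shows that the exponent $3/2$ is optimal under the Satisfiability Hypothesis of
Stearns and Hunt.
\end{abstract}

\section{Introduction}

A set $P$ of $n$ points in the plane usually has exponentially many
triangulations, and choosing a good one is a classical task of Computational
Geometry. One natural goal is to avoid short edges. A {\em MaxMin length
triangulation} maximizes the length of the shortest edge; we write $\opt$ for
this length. If $d$ is the smallest distance in $P$ and $D$ is the diameter,
then $d\le\opt\le D$. Thus every triangulation is optimal up to a factor of
$\Phi=D/d$, the {\em spread} of $P$. A packing argument gives
$\Phi=\Omega(\sqrt n)$, and sets with $\Phi=O(\sqrt n)$ are called {\em dense}.

Answering a question of Edelsbrunner and Tan~\cite{et}, Fekete~\cite{f} showed
that computing $\opt$ is NP-hard, and so is approximating it within any
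polynomial factor. His instances contain very close pairs of points, and the
difficulty is to avoid all of them. If this succeeds, the proof bounds $\opt$
from below by the smallest remaining distance, which is $O(D/\sqrt n)$. The gap
obtained in this way is $O(\Phi/\sqrt n)$, which is at most a constant for
dense sets.

In this paper we show that the problem is hard across almost the entire range
from $d$ to $D$. Theorem~\ref{th:main} turns a 3SAT formula with $m$ clauses
into a dense point set of polynomial size and in general position, for which
\[
\opt=d \ \text{ if the formula is unsatisfiable,}\qquad
\opt=\Omega(D/m^{2/3}) \ \text{ otherwise.}
\]
As a consequence, approximation within $\Phi^{1-\gamma}$ is NP-hard for dense
sets. We also show where hardness ends: a MaxMin length triangulation of any
point set can be found in time $n^{O((D/\opt)^{3/2})}$
(Theorem~\ref{th:alg}), which yields an additive approximation scheme. The
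exponents $2/3$ and $3/2$ match. Lowering either of them would solve 3SAT in
time $2^{O(m^{1-\gamma})}$ for some $\gamma>0$.

\paragraph{Related Work.}
The longest edge of a triangulation can be minimized in quadratic
time~\cite{et}, whereas minimizing total length is NP-hard by a theorem of
Mulzer and Rote~\cite{mr}. For the MaxMin problem, Hu~\cite{h} solved convex
polygons in linear time, and Schmidt~\cite{s} showed that simple polygons are
tractable and polygons with holes are NP-hard. The work closest to ours
is~\cite{f} and its extension by Fekete, Hellmann, Hemmer, Schmidt, and
Troegel~\cite{fhhst}, which adds exact methods based on integer programming.
We know of no stronger hardness result for point sets. From~\cite{f} we take
the idea of covering target points by disjoint segments, perturbing the
arrangement, and replacing each target by a close pair. The walls, the spiral,
and the dense filling described below are new. They make it possible to avoid
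all other short segments as well.

Small spread is known to simplify other triangulation problems; see
Erickson~\cite{e}. Our algorithm belongs to the family of dynamic programs over
small separators of the unknown triangulation. Anagnostou and Corneil~\cite{ac}
used this approach for point sets with few convex layers. Marx and
Miltzow~\cite{mm} used it to count all triangulations in time $n^{O(\sqrt n)}$,
and those with $k$ outerplanar layers in time $n^{O(k)}$. Our contribution on
this side is a tight bound on the treewidth of triangulations with long edges.

For lower bounds on running times we use the {\em Satisfiability Hypothesis}
(SH) of Stearns and Hunt~\cite{sh}: for no $\gamma>0$ can CNF formulas of length
$\ell$ be decided in time $2^{O(\ell^{1-\gamma})}$. By splitting clauses, SH
excludes time $2^{O(m^{1-\gamma})}$ for 3SAT with $m$ clauses. It is not
affected by the recently reported refutations of the Exponential Time
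Hypothesis; see~\cite{mit}. Only Corollary~\ref{co:sh} depends on SH.

\section{NP-Hardness for Dense Point Sets}

\subsection{An Auxiliary Problem}

Our starting point is a problem on the integer grid. A grid point is {\em even}
or {\em odd} according to the sum of its coordinates.

\begin{problem}
{\sc Grid Claiming} (GC)

{\bf Given:} A finite subgraph $G$ of the integer grid without isolated
vertices, and for each vertex a partition of its incident edges into
``options''. An option is a single edge or, at an even vertex, possibly a pair
of opposite edges.

{\bf Wanted:} A choice of one option per vertex such that no edge is claimed by
both of its endpoints.
\end{problem}

Throughout this section, $I$ is a 3SAT formula with $m\ge2$ clauses.

\begin{lemma}
\label{le:gc}
In polynomial time one can construct a GC instance in an $O(m)\times O(m)$ box
that is solvable if and only if $I$ is satisfiable.
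\end{lemma}

\begin{proof}
We use Lichtenstein's crossover gadget~\cite{l}. This is a fixed CNF formula
with at most three literals per clause, whose incidence graph can be drawn in a
square without crossings, with one terminal variable at each side. An
assignment of the terminals extends to a satisfying assignment if and only if
opposite terminals agree.

Form an array of squares with a row for each variable of $I$ and a column for
each occurrence of a literal, the columns of a clause being consecutive. Each
square has four terminals, and facing terminals of adjacent squares are made
equal by two implications. If the literal of the column belongs to the variable
of the row, a cycle of implications makes all four terminals equal. Every other
square receives a crossover gadget. Below the array, join each clause to the
bottom terminals of its columns, with the appropriate signs.

Next, replace each variable with $j$ occurrences by a small cycle of $j+1$
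copies, linked by implications $\overline{x_i}\vee x_{i+1}$, and give each
occurrence its own copy. The resulting formula is satisfiable if and only if
$I$ is, and its incidence graph is drawn without crossings. Every variable
occurs two or three times, and with both signs.

At a clause vertex, let each edge be an option. At a variable vertex, let the
positive occurrences form one option and the negative ones the other. If we
think of a variable as claiming its false literals and of a clause as claiming
a true literal, we see that a valid choice exists if and only if the formula is
satisfiable. This remains true if an edge is subdivided by vertices that have
two single edges as options: the new vertices can be served precisely if the
two end edges are not both claimed by the old vertices.

All degrees are at most three. So we can redraw the graph with grid paths as
edges, such that two edges of equal sign leave a variable in opposite
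directions; this is compatible with either cyclic order of three edges. The
drawing consists of $O(m)\times O(m)$ tiles of finitely many types, so a
constant number of grid lines per tile suffices. Doubling all coordinates makes
the variable vertices even.
\end{proof}

\subsection{Stabbers and Walls}

As in~\cite{f}, we express choices by segments ({\em stabbers}) through given
points ({\em targets}). In our version each stabber belongs to one target, and
a {\em selection} consists of one stabber for each target. Two segments
{\em cross} if they meet in a single point that is interior to both. Let
$L=10^4$.

\begin{lemma}
\label{le:flat}
In polynomial time one can construct an integer $W=O(m)$, a set
$Q\subseteq\{1,\dots,W-1\}^2$, a set $T\subset Q$ of targets, and a nonempty
set of stabbers for each $t\in T$. Each stabber of $t$ has length at most $L$
and the form $[t-\lambda u,\,t+5u]$ with $\lambda\in\{1,5\}$. The endpoints of
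all stabbers are pairwise distinct points of $Q\setminus T$. Moreover:
\begin{enumerate}
\item[(a)] If $I$ is unsatisfiable, every selection contains two crossing
stabbers.
\item[(b)] If $I$ is satisfiable, some selection is contained in a plane
straight-line graph $H$ with vertices in $Q\setminus T$ and edges of length at
most $L$, with the following property. For any two points of $Q$ with the same
$x$-coordinate, some cycle of $H$ has one of them in its interior and the other
in its exterior.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the graph $G$ of Lemma~\ref{le:gc} lie in $\{1,\dots,M-1\}^2$, where
$m\le M=O(m)$. For $z\in\{0,\dots,M\}^2$, the {\em cell} of $z$ is the square
$32z+[-16,16]^2$. Each edge of $G$ corresponds to a side shared by two cells,
and we speak of claiming that side.

Put $o_z=(0,0)$ for even $z$ and $o_z=(1,1)$ for odd $z$. A vertex $z$ of $G$
gets the target $t_z=32z+4o_z$. For an option at $z$, let $e$ be the unit vector
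from $z$ along one of its edges, and let $u=4e-o_z$. The stabber of the option
is $[t_z-u,\,t_z+5u]$ for a single edge, and $[t_z-5u,\,t_z+5u]$ for a pair.
Since $t_z+4u=32z+16e$, the stabber passes through the midpoint of each side
that it claims. It ends shortly beyond that side, at a {\em tip}.

Let $Q$ consist of all targets, stabber endpoints, and cell corners. Relative
to its center, an even cell contains targets and endpoints only at the positions
$(0,0)$, $4e$, and $12e-(1,1)$, where $e$ ranges over the four axis directions.
For an odd cell the positions are $(4,4)$, $(5,5)+4e$, and $12e$. No position is
used twice, so all these points are distinct.

If two options claim the same side, their stabbers pass through its midpoint in
non-parallel directions, so they cross. This proves (a).

For (b), take the selection given by a solution of the GC instance. For each
side of a cell we define a {\em wall} between its two corners. If the side is
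unclaimed, the wall is the side itself. Otherwise it is the path of two segments
through the tip of the claiming stabber. Let $H$ consist of the walls and the
selected stabbers.

We check that $H$ is plane. A tip is at distance at most $5$ from its side, and
it projects to within distance $1$ of the midpoint. So each wall stays within
distance $5$ of its side and makes angles of at most $\arctan(1/3)<\pi/4$ with
it. Hence walls meet only at corners. Now write the points of a selected stabber
as $32z+se+s'e^\perp$. Then $|s'|\le5$, and $-9\le s\le21$ for a single edge,
while $|s|\le20$ for a pair. Thus the stabber has distance at least $7$ from
every side that it does not claim. It therefore meets only the walls of its own
sides, and these only at its tips. A common point of two selected stabbers would
lie outside the open cell of one of them. It would then be within distance $5$
of a side claimed by that stabber and not by the other, which is impossible.

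Let $\xi(p)=200p_1+p_2$. The outer boundary of the array consists of two chains
from the lower left to the upper right corner. Along each of them, the values of
$\xi$ at the corners are even and strictly increasing. Move the inner corners of
the upper left chain up by one unit, in $Q$ and in $H$. The outermost cells are
empty and their sides are unclaimed, so $H$ stays plane. Now all corners on the
outer boundary have distinct values of $\xi$.

Suppose that $\xi(p)=\xi(q)$ for distinct $p,q\in Q$. Then $|p_2-q_2|\ge200$,
and one of the points, say $p$, is not on the outer boundary. So $p$ lies in the
cell of some $z\in\{1,\dots,M-1\}^2$. The walls around the $3\times3$ block of
cells centered at $z$ form a cycle with $p$ inside and $q$ outside.

Finally, apply the invertible linear map $p\mapsto(\xi(p),p_1)$ and translate
into $\{1,\dots,W-1\}^2$ with $W=O(m)$. All segments had length at most $40$, so
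they now have length at most $L$.
\end{proof}

\subsection{Winding the Construction into a Spiral}

The graph $H$ blocks all vertical segments between points of $Q$. We can
therefore compress the construction vertically without creating short edges.
The result is a thin ribbon, which we roll up to reduce its diameter.

Let $C=45L^3$. Enlarging $W$ if necessary, assume $W\ge C$, and put
\[
\varphi=\frac1{\lceil (CW^2)^{1/3}\rceil},\qquad
\tau=C\varphi^2,\qquad \sigma=W\varphi\tau .
\]
Then $\varphi=\Omega(m^{-2/3})$, $W\varphi\ge1$, and
$W\sigma=CW^2\varphi^3\le1$. It follows that
\[
\tau\le\sigma\le 1/W\le\varphi\le 1/C .
\]
Identify the plane with $\mathbb C$, and define
\[
F(x,y)=(1+\sigma x+\tau y)\exp(i\varphi x)\qquad\text{for }(x,y)\in[0,W]^2 .
\]
Note that $1\le|F|\le3$.

Short segments are mapped to almost straight curves. Indeed, let $|p-q|\le L$
and write $g(s)=F((1-s)p+sq)=\rho(s)\exp(i\theta(s))$. The functions $\rho$ and
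$\theta$ are affine, with $|\rho'|\le2L\varphi$ and $|\theta'|\le L\varphi$. So
$|g''|\le2|\rho'\theta'|+\rho\,\theta'^2\le7L^2\varphi^2$, and the error bound
for linear interpolation gives
\begin{equation}
\label{eq:interp}
\bigl|(1-s)F(p)+sF(q)-F((1-s)p+sq)\bigr|\le\tfrac78L^2\varphi^2
\qquad(0\le s\le1).
\end{equation}

A {\em placement} assigns to each $p\in Q$ a point $p'$ with
$|p'-F(p)|\le2L^2\varphi^2$. The {\em image} of a segment $pq$ is the straight
segment $p'q'$. A segment is {\em local} if its endpoints are in $Q$ and its
length is at most $L$.

\begin{lemma}
\label{le:spiral}
Every placement has the following properties.
\begin{enumerate}
\item[(a)] If $p,q\in Q$ have different $x$-coordinates, then
$|p'-q'|\ge\varphi/4$.
\item[(b)] Disjoint local segments have disjoint images, and crossing local
segments have intersecting images.
\item[(c)] If a simple cycle of local segments has $p\in Q$ in its interior and
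$q\in Q$ in its exterior, then its image intersects the segment $p'q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two points of $[0,W]^2$ whose $x$-coordinates differ by $r>0$. If
$r\le\pi/\varphi$, their values under $F$ have distance at least
$2\sin(\varphi r/2)\ge\varphi r/2$. If $r>\pi/\varphi$, the moduli of these
values differ by at least
\[
\pi\sigma/\varphi-W\tau=(\pi-1)W\tau\ge\varphi .
\]
This proves (a), because $4L^2\varphi^2\le\varphi/4$. As $F$ is injective on
vertical lines, it also shows that $F$ is injective. By the Schoenflies theorem,
$F$ extends to a homeomorphism of the plane.

Let $\eta=1/(3L)$. We claim that for every local segment $pq$, including the
case $p=q$, and for all $s\in[0,1]$,
\begin{equation}
\label{eq:pull}
\bigl|F^{-1}((1-s)p'+sq')-((1-s)p+sq)\bigr|\le\eta .
\end{equation}
Put $(x,y)=(1-s)p+sq$ and $w=(1-s)p'+sq'$. By~\eqref{eq:interp}, the distance
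from $w$ to $F(x,y)$ is at most $E=3L^2\varphi^2=\eta\tau/5$. So the moduli of
these two points differ by at most $E$, and their arguments by at most $2E$. We
can match the argument of $w$ by changing $x$ by at most
$2E/\varphi\le2E/\tau$. We can then match the modulus by changing $y$ by at most
$(E+2E\sigma/\varphi)/\tau\le3E/\tau$. The total change is at most $\eta<1$, so
we remain in $[0,W]^2$. This proves~\eqref{eq:pull}.

An integer point that is not on a local segment has distance at least
$1/L>2\eta$ from it. The same bound therefore holds for the distance between two
disjoint local segments, and~\eqref{eq:pull} gives the first part of (b).

For two crossing segments with affine parametrizations $g_1,g_2$, consider the
map $(s_1,s_2)\mapsto g_1(s_1)-g_2(s_2)$ on the boundary of $[0,1]^2$. It has
norm at least $1/L$ and winding number $\pm1$ about the origin. Replacing $g_1$
and $g_2$ by the curves in~\eqref{eq:pull} changes the map by at most $2\eta$,
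which preserves the winding number. So the new map has a zero in $[0,1]^2$, and
the images intersect.

In the same way, in (c) the preimage under $F$ of the image of the cycle has
winding number $\pm1$ about $F^{-1}(p')$ and $0$ about $F^{-1}(q')$. So it
separates these two points. As $F$ is a homeomorphism of the plane, the image of
the cycle separates $p'$ from $q'$.
\end{proof}

\subsection{Hardness of MaxMin Triangulations}

To make the point set dense, we will fill the triangle with corners
\[
a=(0,-10),\qquad b_0=(6,-10),\qquad b_1=(6,-4).
\]
Every placement lies in the disk of radius $3.1$ about the origin. Lines through
$a$ with slope in $[0,1]$ have distance more than $3$ from this disk, and the
union of disk and triangle has diameter less than $15$. We first choose a
placement without accidental collinearities. A triple of points is
{\em special} if it consists of a target and the two endpoints of one of its
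stabbers.

\begin{lemma}
\label{le:generic}
In polynomial time one can compute an integer $N$ with
$\varphi^{-2}\le N\le m^{O(1)}$ and an injective placement for which
$R=\{p':p\in Q\}\cup\{a,b_0,b_1\}$ has the following properties.
\begin{enumerate}
\item[(a)] All coordinates are multiples of $1/N$.
\item[(b)] For each target $t$, the point $t'$ is within $\varphi^2$ of $F(t)$
and is interior to the images of all stabbers of $t$. No other point of $R$ has
the same $y$-coordinate as $t'$.
\item[(c)] Only special triples are collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
For each stabber with endpoints $q=t-\lambda u$ and $p=t+5u$, call $q$
{\em dependent} and define $q'=t'-\frac\lambda5(p'-t')$. All other points of $Q$
are {\em free}, and we treat the coordinates of their positions as variables. If
every free point $p$ is placed within $\varphi^2$ of $F(p)$,
then~\eqref{eq:interp} gives
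\[
|q'-F(q)|\le2\bigl(\varphi^2+\tfrac78L^2\varphi^2\bigr)+\varphi^2
\le2L^2\varphi^2
\]
for each dependent point $q$. So we obtain a placement.

Let $r=|Q|+3$. The remaining requirements in (b) and (c), which also ensure
injectivity, say that at most $r^3$ polynomials of degree at most two do not
vanish: differences of $y$-coordinates, and orientation determinants of
non-special triples. None of these polynomials is identically zero, because any
three points of $Q$ that do not form a special triple can be moved to arbitrary
positions by a suitable choice of the variables.

Fix the variables one at a time. Each polynomial becomes identically zero for at
most two values of the current variable, so any $2r^3+1$ candidates include a
value that keeps all polynomials nonzero. For $N=100r^3\varphi^{-2}$, evaluating
$F(p)$ to $O(\log m)$ bits provides that many multiples of $5/N$ within
$\varphi^2/2$ of the required coordinate.
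\end{proof}

We can now state and prove the main result.

\begin{theorem}
\label{th:main}
There are constants $A,\alpha>0$ with the following property. Given a 3SAT
formula $I$ with $m\ge2$ clauses and an even integer $h\ge A\log_2m$, one can
compute in time $2^{O(h)}$ a set $P$ of $n$ points, $2^h\le n\le2^{h+1}$, such
that:
\begin{enumerate}
\item[(a)] $P$ has integer coordinates of absolute value $n^{O(1)}$, no three
collinear points, and spread at most $30\sqrt n$.
\item[(b)] If $I$ is unsatisfiable, then $\opt=d$.
\item[(c)] If $I$ is satisfiable, then $\opt\ge\alpha D/(m^{2/3}+h)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $R$ and $N$ from Lemma~\ref{le:generic}. The orientation determinant of a
non-special triple has absolute value at least $1/N^2$. So each point of such a
triple has distance at least $\mu=1/(15N^2)$ from the line through the other
two. Put $\delta=2^{-h/2-1}$. Since $|R|$ and $N$ are polynomial in $m$, a
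sufficiently large constant $A$ ensures
\begin{equation}
\label{eq:delta}
20000\,|R|^2N^3\,\delta\le1/h .
\end{equation}

\medskip\noindent{\em Close pairs.}
Obtain $P_0$ from $R$ by replacing the point $t'$ of each target $t$ by the pair
$t^\pm=t'\pm(\delta/2,0)$. Using either of these as the position of $t$ still
gives a placement.

No three points of $P_0$ are collinear. For a triple that contains a close pair
or stems from a special triple, this follows from Lemma~\ref{le:generic}(b). For
any other triple, the determinant has changed by at most
$3\cdot15\cdot\delta/2<1/N^2$.

The image of each stabber of $t$ crosses $t^-t^+$, as it passes through $t'$ and
is not horizontal. No other segment between points of $P_0$ does so. Indeed, the
endpoints of a crossing segment stem from points $p,q\in R\setminus\{t'\}$, and
$t'$ is within distance $\delta$ of the segment $pq$. Since $\delta<1/N$, we
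have $p\ne q$. Since $\delta<\mu$, the triple $p,t',q$ is special.

\medskip\noindent{\em Filling the triangle.}
Choose intervals $J_1,\dots,J_h\subset[1,5]$, ordered from right to left, with
$|J_\nu|=2^{\nu-h}+1/h$ and with gaps of length $1/h$. They fit, as the total
length is less than $4$. For $\nu=1,\dots,h$ and each $s=j/2^\nu\in(0,1)$ with
$j$ odd, we add a {\em filler point} of {\em level} $\nu$,
\[
b_s=a+x_s\cdot(1,s)\qquad\text{with } x_s\in J_\nu .
\]
We choose the values $x_s$ one at a time, such that $b_s$
\begin{enumerate}
\item[(i)] has distance more than $\delta$ from all earlier points of its level,
\item[(ii)] has distance more than $\omega=30N\delta$ from every line $t'q'$
with $t\in T$ and $q\in Q\setminus\{t\}$, and
\item[(iii)] is not collinear with two earlier points, including those of $P_0$.
\end{enumerate}

We estimate the excluded values of $x_s$. The distance from $b_s$ to another
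filler point $b_{s'}$ is at least $|s-s'|/2$. The slopes of level $\nu$ are
$2^{1-\nu}$ apart, so at most $2^{\nu+1}\delta$ points matter for (i). Each
excludes an interval of length at most $2\delta$, for a total of at most
$2^{\nu+2}\delta^2=2^{\nu-h}$.

The signed distance from $a+x\cdot(1,s)$ to a line in (ii) is an affine function
of $x$. At $x=0$ its absolute value is at least $\mu\ge2\omega$. If the absolute
value is at most $\omega$ somewhere in $[1,5]$, then the slope has absolute
value at least $\mu/10$. So the line excludes an interval of length at most
$20\omega/\mu=9000N^3\delta$. By~\eqref{eq:delta}, the total for (ii) is at most
$1/(2h)$.

The line through $a$ with slope $s$ contains no earlier point except $a$, so
each pair in (iii) excludes at most one value. Altogether, $O(n^2)$ intervals
and points are excluded, where $n=|P_0|+2^h-1$, and a subset of $J_\nu$ of
measure at least $1/(2h)$ remains. Hence we find a valid $x_s$ by trying the
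multiples of $1/N'$, for a fixed integer $N'=O(hn^2)$.

Let $P$ consist of $P_0$ and the filler points. By~\eqref{eq:delta},
$2^h\le n\le2^{h+1}$. The close pairs have distance $\delta$, and all other
distances are larger. So $d=\delta$, and the spread is at most
$15/\delta\le30\sqrt n$. All coordinates have a common denominator $n^{O(1)}$.
Scaling by it at the end of the proof yields (a).

\medskip\noindent{\em Unsatisfiable formulas.}
We first show that no segment from a filler point $b_s$ to a point $q^*\in P$
crosses a pair $t^-t^+$. Suppose there is such a crossing, at a point $t^*$.
Then $q^*$ is outside the triangle $ab_0b_1$ and differs from $t^\pm$. So it is
within $\delta/2$ of $q'$ for some $q\in Q\setminus\{t\}$. We have
$b_s=q^*+\beta(t^*-q^*)$ with $1\le\beta\le15/(1/N-\delta)\le30N$. Hence $b_s$
is within $\beta\delta\le\omega$ of the point $q'+\beta(t'-q')$, contrary
to (ii).

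Now let $\Delta$ be a triangulation of $P$ without an edge of length $\delta$.
By maximality and general position, every segment $t^-t^+$ is crossed by an edge
of $\Delta$. As we have seen, this edge is the image of a stabber of $t$. So
$\Delta$ contains the image of a selection. The edges of this image have
distinct endpoints and are therefore disjoint. By Lemma~\ref{le:spiral}(b), no
two stabbers of the selection cross. By Lemma~\ref{le:flat}(a), $I$ is
satisfiable. This proves (b).

\medskip\noindent{\em Satisfiable formulas.}
Start with the triangle $ab_0b_1$ and insert the filler points level by level.
A point $b_s$ of level $\nu$ lies inside the current triangle with corners $a$,
$b_{s-2^{-\nu}}$, and $b_{s+2^{-\nu}}$, because the last two have larger
$x$-coordinates than $b_s$. Join $b_s$ to these three corners. This triangulates
$ab_0b_1$ with edges of length at least $1/h$.

Add the image of the graph $H$ from Lemma~\ref{le:flat}(b). It is plane by
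Lemma~\ref{le:spiral}(b) and general position, and it is disjoint from the
triangle. Complete the result arbitrarily to a triangulation $\Delta$ of $P$.

Edges between the triangle and the disk have length more than $3$. It remains to
consider an edge of $\Delta$ whose endpoints stem from points $p,q\in Q$. We
have $p\ne q$, because every close pair is crossed by a selected stabber. If $p$
and $q$ had the same $x$-coordinate, then by Lemmas~\ref{le:flat}(b)
and~\ref{le:spiral}(c) the edge would intersect a cycle of $\Delta$ with which
it has no vertex in common. So their $x$-coordinates differ, and the edge has
length at least $\varphi/4$ by Lemma~\ref{le:spiral}(a). Thus
$\opt\ge\min\{\varphi/4,1/h\}$. As $D\le15$ and $\varphi=\Omega(m^{-2/3})$, this
proves (c).
\end{proof}

Different choices of $h$ give the following consequences. All of them hold for
point sets as in Theorem~\ref{th:main}(a).

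\begin{corollary}
\label{co:np}
Let $0<\gamma<1/2$. For dense point sets in general position, it is NP-hard to
distinguish $\opt=d$ from $\opt\ge D/n^\gamma$. Unless P=NP, no polynomial-time
algorithm approximates a MaxMin length triangulation of such sets within a
factor of $\Phi^{1-\gamma}$ or $n^{1/2-\gamma}$.
\end{corollary}

\begin{proof}
Let $h$ be the smallest even integer that is at least
$\max\{A,1/\gamma\}\log_2m$. Then the reduction takes polynomial time, and
$n^\gamma\ge m\ge(m^{2/3}+h)/\alpha$ for large $m$. This proves the first claim.
Applied with $\gamma/3$, it separates $\opt/d=1$ from
$\opt/d\ge\Phi/n^{\gamma/3}$. Since $\Phi=\Theta(\sqrt n)$, this gap exceeds
both stated factors for large $n$.
\end{proof}

\begin{corollary}
\label{co:sh}
Assume SH. Even for dense point sets in general position,
\begin{enumerate}
\item[(a)] no algorithm that is given $P$ and $\varepsilon\in(0,1)$ finds a
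triangulation with shortest edge at least $\opt-\varepsilon D$ in time
$n^{O(\varepsilon^{-\beta})}$, for any constant $0<\beta<3/2$;
\item[(b)] no polynomial-time algorithm has approximation factor
$o(\Phi/\log\Phi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), choose $h=\Theta(\log m)$ with $n\ge m^2$, and let
$\varepsilon=\alpha/(2m^{2/3}+2h)$. Then $d=O(D/m)$, so $d<\varepsilon D$ for
large $m$. The triangulation returned avoids all closest pairs if and only if
$I$ is satisfiable. This decides $I$ in time $2^{O(m^{2\beta/3}\log m)}$,
contrary to SH.

For (b), choose $h=\Theta(m^{2/3})$. The gap in Theorem~\ref{th:main} is then
$\Omega(\Phi/h)=\Omega(\Phi/\log\Phi)$, so the algorithm would decide $I$ in
time $2^{O(m^{2/3})}$.
\end{proof}

\section{A Matching Algorithm}

In this section $P$ is any set of $n$ points that are not all on one line.
Running times omit a factor polynomial in the bit length of the coordinates.

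\subsection{Treewidth of Triangulations with Long Edges}

We need two facts about planar graphs. First, if $r$ rounds of deleting all
vertices on the outer face remove a plane graph entirely, then its treewidth is
at most $3r-1$~\cite{b}. Second, a planar graph without a $g\times g$ grid minor
has treewidth at most $6g$~\cite{rst}. The counting of subgrids that concludes
the next proof is a standard argument; see, e.g.,~\cite{dfht}.

\begin{lemma}
\label{le:tw}
If all edges of a triangulation $\Delta$ of $P$ have length at least $D/\kappa$,
then $\Delta$ has treewidth $O(\kappa^{3/2})$.
\end{lemma}

\begin{proof}
Scale so that $D=\kappa\ge1$ and all edges have length at least $1$. Call an
edge {\em flat} if its slope is in $[-1,1]$, and {\em steep} otherwise. A
triangle of $\Delta$ is {\em mixed} if it has edges of both types.

Rotate the axes by a uniformly random angle. Two edges of a triangle $f$ whose
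lines form an angle $\theta\le\pi/2$ get different types with probability
\[
2\theta/\pi\le\sin\theta\le2\,\mathrm{area}(f).
\]
So $f$ is mixed with probability at most $4\,\mathrm{area}(f)$. The total area
is at most $\kappa^2$, so we can fix a rotation with at most $4\kappa^2$ mixed
triangles. Let $X$ be the set of their vertices; then $|X|\le12\kappa^2$. Each
vertex outside $X$ has only flat or only steep edges. Let $V_{\rm flat}$ and
$V_{\rm steep}$ be the two resulting classes. No edge joins them.

Every vertex in the interior of the convex hull has a neighbor with larger
$x$-coordinate; fix one as its successor. Following successors from a vertex
$v\in V_{\rm flat}$ gives a path to the boundary of the hull. Each step that
starts in $V_{\rm flat}$ increases $x$ by at least $1/\sqrt2$. So the path
contains at most $r=\lfloor\sqrt2\kappa\rfloor+1$ vertices of $V_{\rm flat}$.

Now repeatedly delete the vertices on the outer face of the induced subgraph
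$\Delta[V_{\rm flat}]$. If the path of $v$ contains $j$ vertices of
$V_{\rm flat}$, then $v$ is deleted within $j$ rounds. Indeed, by induction the
other $j-1$ vertices are gone after $j-1$ rounds. The path, continued from the
hull to infinity, then meets the remaining graph at most in $v$. The same
argument applies to $V_{\rm steep}$, with $y$ in place of $x$. Therefore
$\Delta-X$ has treewidth less than $\ell=3r$.

Suppose that $\Delta$ has a $g\times g$ grid minor. Then it has
$\lfloor g/(2\ell)\rfloor^2$ vertex-disjoint subgraphs that each have a
$2\ell\times2\ell$ grid minor, and thus treewidth at least $2\ell$. Deleting a
vertex lowers the treewidth by at most one, so each of these subgraphs contains
at least $\ell$ vertices of $X$. Hence
$\ell\lfloor g/(2\ell)\rfloor^2\le12\kappa^2$, and
$g\le2\ell+2\kappa\sqrt{12\ell}=O(\kappa^{3/2})$. The lemma follows
from~\cite{rst}.
\end{proof}

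This bound is tight. For a satisfiable formula and $h=\Theta(\log m)$, the
triangulation built for Theorem~\ref{th:main}(c) has $\kappa=O(m^{2/3})$, while
its walls contain a subdivided $m\times m$ grid.

\subsection{Computing MaxMin Triangulations}

The triangulation to which Lemma~\ref{le:tw} applies is unknown, so we enumerate
all possible boundaries of its pieces.

\begin{theorem}
\label{th:alg}
Given $P$ and $0<c\le D$, one can find a triangulation with all edges of length
at least $c$, or decide that there is none, in time $n^{O((D/c)^{3/2})}$. A
MaxMin length triangulation can be computed in time $n^{O((D/\opt)^{3/2})}$.
\end{theorem}

\begin{proof}
Let $\kappa=D/c$, let $w=O(\kappa^{3/2})$ be the bound of Lemma~\ref{le:tw}, and
put $K=3(w+1)+4\kappa$. A {\em chain} is a formal integer combination of
directed segments between points of $P$, where reversing a segment changes its
sign. Its {\em size} is the sum of the absolute values of its coefficients. A
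nondegenerate closed triangle $f$ with corners in $P$ is {\em admissible} if it
contains no other point of $P$ and its sides have length at least $c$. Let
$\partial f$ be its counterclockwise boundary. Let $\Gamma$ be the
counterclockwise boundary of the convex hull, subdivided at all points of $P$
that lie on it.

We compute the smallest set $\mathcal B$ of chains that contains $\partial f$
for every admissible $f$, and that contains the sum of any two of its members
whenever this sum has size at most $K$. There are $n^{O(K)}$ chains of size at
most $K$, so this takes time $n^{O(K)}$. We show that the desired triangulation
exists if and only if $\Gamma\in\mathcal B$.

Suppose that $\Gamma\in\mathcal B$. Then
$\Gamma=\partial f_1+\dots+\partial f_j$ for admissible triangles $f_i$. Compare
the winding numbers of both sides about a point that is on no segment between
points of $P$. Such a point lies in exactly one $f_i$ if it is inside the hull,
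and in none otherwise. So the triangles tile the hull. As they contain no points
of $P$ other than their corners, they form a triangulation of $P$. In particular
$j\le2n$, so we can recover the triangles by storing, for each chain, the two
summands that first produced it.

Conversely, let $\Delta$ be a triangulation with all edges of length at least
$c$, and take a tree decomposition of width at most $w$. The corners of each
triangle lie in a common bag. By duplicating bags, we may assume that the tree
is rooted and binary, and that each triangle is assigned to its own leaf, whose
bag contains its corners. For a node $v$, let $B_v$ be the sum of $\partial f$
over the triangles $f$ assigned to the subtree of $v$. All coefficients of $B_v$
are $0$ or $\pm1$. An edge that occurs in $B_v$ is either a hull edge, or is
shared by a triangle assigned to the subtree and a triangle assigned elsewhere.
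There are at most $4\kappa$ edges of the first kind, since the hull has
perimeter at most $4D$. Edges of the second kind have both ends in the bag of
$v$, so by planarity there are at most $3(w+1)$ of them. Thus $B_v$ has size at
most $K$. By induction, $B_v\in\mathcal B$ whenever some triangle is assigned to
the subtree of $v$. At the root we get $\Gamma\in\mathcal B$.

For the second statement, try the pairwise distances in decreasing order as
values of $c$, and stop at the first success.
\end{proof}

\begin{corollary}
\label{co:ptas}
For every $\varepsilon\in(0,1)$, a triangulation with shortest edge at least
$\opt-\varepsilon D$ can be found in time $n^{O(\varepsilon^{-3/2})}$. It is
also optimal up to a factor of $\max\{1,\varepsilon\Phi\}$.
\end{corollary}

\begin{proof}
In the search above, try only distances that are at least $\varepsilon D$. If
one of them succeeds, we have an optimal triangulation. Otherwise
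$\opt<\varepsilon D=\varepsilon\Phi d$, and any triangulation meets both
guarantees.
\end{proof}

\section{Conclusions}

Even for dense point sets, no efficient algorithm can guarantee much more than
an arbitrary triangulation does, unless P=NP. On the other hand, an additive
error of $\varepsilon D$ is achievable in polynomial time for each fixed
$\varepsilon$, and under SH the power $\varepsilon^{-3/2}$ in the exponent is
best possible.

Two questions remain. Our lower bound does not exclude a running time of the
form $2^{O(\varepsilon^{-3/2})}n^{O(1)}$, and we do not know whether the problem
is fixed-parameter tractable in $D/\opt$. It would also be interesting to close
the gap between the achievable factor $\varepsilon\Phi$ and the lower bound of
order $\Phi/\log\Phi$.

\begin{thebibliography}{99}

\bibitem{ac}
E.~Anagnostou and D.~Corneil.
Polynomial-time instances of the minimum weight triangulation problem.
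{\em Comput. Geom.}, 3:247--259, 1993.

\bibitem{b}
H.~L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
{\em Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{dfht}
E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos.
Subexponential parameterized algorithms on bounded-genus graphs and
$H$-minor-free graphs.
{\em J. ACM}, 52(6):866--893, 2005.

\bibitem{et}
H.~Edelsbrunner and T.~S. Tan.
A quadratic time algorithm for the minmax length triangulation.
{\em SIAM J. Comput.}, 22(3):527--551, 1993.
Preliminary version in FOCS 1991.

\bibitem{e}
J.~Erickson.
Dense point sets have sparse Delaunay triangulations.
arXiv:cs/0110030, 2001.

\bibitem{f}
S.~P. Fekete.
The complexity of MaxMin length triangulation.
arXiv:1208.0202, 2012.

\bibitem{fhhst}
S.~P. Fekete, W.~Hellmann, M.~Hemmer, A.~Schmidt, and J.~Troegel.
Computing MaxMin edge length triangulations.
{\em J. Comput. Geom.}, 9(1), 2018.
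Preliminary version in ALENEX 2015.

\bibitem{h}
S.~Hu.
A linear time algorithm for max-min length triangulation of a convex polygon.
{\em Inform. Process. Lett.}, 101:203--208, 2007.

\bibitem{l}
D.~Lichtenstein.
Planar formulae and their uses.
{\em SIAM J. Comput.}, 11(2):329--343, 1982.

\bibitem{mm}
D.~Marx and T.~Miltzow.
Peeling and nibbling the cactus: Subexponential-time algorithms for counting
triangulations and related problems.
In {\em Proc. SoCG}, 2016. arXiv:1603.07340.

\bibitem{mit}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher,
J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{mr}
W.~Mulzer and G.~Rote.
Minimum-weight triangulation is NP-hard.
{\em J. ACM}, 55(2), Article 11, 2008.

\bibitem{rst}
N.~Robertson, P.~Seymour, and R.~Thomas.
Quickly excluding a planar graph.
{\em J. Combin. Theory Ser. B}, 62:323--348, 1994.

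\bibitem{s}
C.~Schmidt.
Maxmin length triangulation in polygons.
In {\em Proc. 28th European Workshop on Computational Geometry}, 2012.

\bibitem{sh}
R.~E. Stearns and H.~B. Hunt III.
Power indices and easier hard problems.
{\em Math. Systems Theory}, 23:209--225, 1990.

\end{thebibliography}

\end{document}
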